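\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}

\title{\bf Improved Envy Guarantees for Online Fair Division\\ with Frequency Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online allocation of indivisible goods to $n$ agents when the multiset of each agent's values is known in advance. Neoh and Teh (2026) proved that envy-freeness up to one good (EF1) can be approximated in this model exactly when $n\le4$, with factor $1/2$ for three agents and $(3-\sqrt5)/2\approx0.382$ for four, and asked whether the latter factor is optimal. We improve both factors, to $2/3$ and $2/5$, with deterministic polynomial-time algorithms that auction most of the goods. We then extend their dichotomy to envy-freeness up to $k$ goods (EF$k$). For every $k$, no positive approximation of EF$k$ is possible once $n\ge2^{48(k+1)^2}$, whereas one is possible whenever $n(n-1)\le k!$. Hence, the number of goods that must be removed is between $\Omega(\sqrt{\log n})$ and $O(\log n/\log\log n)$; for $n\ge5$, it was previously known only to lie between $2$ and $n-2$. Finally, removing $O(\varepsilon^{-1}\log(n/\varepsilon))$ goods suffices for the factor $1-\varepsilon$.
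\end{abstract}

\section{Introduction}

How to divide indivisible goods fairly is a central question in economics and computer science \citep{Survey}. Often the goods appear one after another and cannot be stored, as with perishable donations to a food bank \citep{FoodBank}. \emph{Online fair division} models such situations: each good is assigned permanently when it appears, and fairness is judged once the last good has been assigned \citep{OnlineSurvey}.

A standard benchmark is \emph{envy-freeness up to one good (EF1)}, under which an agent may prefer another agent's bundle only if deleting a single good from that bundle ends the preference \citep{Lipton,Budish}. Deleting up to $k$ goods gives EF$k$. Although EF1 is always attainable offline, an online algorithm that knows nothing about the future cannot approximate it within any positive factor. This led \citet{NPT} to study \emph{frequency predictions}, which tell the algorithm the multiset of values of each agent, but not how these values are distributed over the arriving goods. They showed that two agents can then be guaranteed EF1, and conjectured that three or more cannot.

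\citet{NT} determined when an approximation is possible. They obtained $1/2$-EF1 for three agents and $(3-\sqrt5)/2$-EF1 for four, and ruled out every positive factor for five or more. They also gave a positive approximation of EF$k$ for $n\le k+2$, and showed that a picking sequence fixed in advance cannot handle more agents. To our knowledge, these are the best bounds to date. They leave open whether the two factors can be raised, and whether deleting a constant number of goods, say two, is enough for every number of agents.

In this paper, we raise both factors and show that no constant number of deletions is enough.

\subsection{Our Results}

We work with additive valuations, exact predictions, and an adaptive adversary (Section~\ref{sec:prelim}). Let $k^*(n)$ be the smallest $k$ for which a positive approximation of EF$k$ can be guaranteed for $n$ agents. Table~\ref{tab:results} compares our bounds with the earlier ones.

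\begin{table}[ht]
\caption{Guarantees and impossibilities with frequency predictions.}\label{tab:results}
\centering
\begin{tabular}{@{}lccl@{}}
\toprule
 & \citet{NT} & This paper & \\
\midrule
EF1 factor, $n=3$ & $1/2$ & $2/3$ & Theorem~\ref{thm:three}\\
EF1 factor, $n=4$ & $(3-\sqrt5)/2$ & $2/5$ & Theorem~\ref{thm:four}\\
Lower bound on $k^*(n)$, $n\ge5$ & $2$ & $\Omega(\sqrt{\log n})$ & Theorem~\ref{thm:lower}\\
Upper bound on $k^*(n)$, $n\ge5$ & $n-2$ & $O(\log n/\log\log n)$ & Theorem~\ref{thm:efk}\\
\bottomrule
\end{tabular}
\end{table}

In Section~\ref{sec:three}, we give the algorithm for three agents. Each agent receives one good by priority, and the other goods are auctioned. The agent with the lowest priority needs a larger budget than the others. We choose this agent so that her extra need is offset by what the other two save.

In Section~\ref{sec:lower}, we prove the impossibility for EF$k$. The adversary runs a separate binary search on the values of each agent. It offers each good to only a sparse set of agents, so that the search fits within the predictions.

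In Section~\ref{sec:four}, we treat four agents, answering the question of \citet{NT} on the optimality of their factor. We use their selection rule as a black box and replace the rest of their algorithm. The gain comes from the fact that a single good can cause only bounded envy, however high the winning bid for it is.

Finally, in Section~\ref{sec:efk}, we give two algorithms for any number of agents. One guarantees $1/n^2$-EF$k$ when $n(n-1)\le k!$. The other guarantees $(1-\varepsilon)$-EF$k$ with $k=O(\varepsilon^{-1}\log(n/\varepsilon))$.

We do not determine the optimal factors for three and four agents. In particular, the conjecture that exact EF1 is impossible remains open in these two cases.

\subsection{Further Related Work}

\paragraph{Online fair division with advance information.}
Our EF1 algorithms build on the four-agent algorithm of \citet{NT}. From it we take the capping of values, the separation into selected and unselected goods, the step function in the proof of Lemma~\ref{lem:pay}, and the counting argument that bounds an agent's own value from below. Other forms of advice include total values \citep{ZBW,NPT}, maximum values \citep{Gaps,DuSun}, and maximin shares \citep{BEF,ChenZhu}. Giving large goods away by a fixed priority and the others by weighted values also appears in the algorithm of \citet{ChenZhu}.

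\paragraph{Bidding and randomization.}
\citet{Bidding} derived offline share guarantees from a bidding game with budgets. We use artificial bids in the same spirit, but to bound envy. For EF$k$, \citet{CTW} showed that a random rule is $(1-\varepsilon)$-EF$k$ with probability $1-\delta$ for $k=O(\varepsilon^{-1}\log(n/\delta))$, without predictions, against an \emph{oblivious} adversary. Theorem~\ref{thm:eps} is a deterministic counterpart against an adaptive adversary, and like their proof, it compares how many of an agent's top goods lie in two bundles. Section~\ref{sec:efk} uses pessimistic estimators \citep{Raghavan}, which \citet{Benade} applied to online envy minimization.

\section{Preliminaries}\label{sec:prelim}

The agents are $[n]=\{1,\dots,n\}$, and $G$ is a set of $m$ goods. Agent $i$ has an additive valuation $v_i$ with nonnegative values, and her final bundle is $A_i$. Every good must be allocated. We write $z_+=\max\{z,0\}$.

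\paragraph{Online setting and frequency predictions.}
At the start, the algorithm is told the sorted values $a_{i1}\ge\dots\ge a_{im}$ of every agent $i$; we set $a_{ir}=0$ for $r>m$. The goods then arrive one by one. The algorithm sees all agents' values for the current good and assigns it for good. The adversary may choose these values based on earlier decisions, provided that it uses each predicted value exactly once. A randomized algorithm guarantees a property only if all of its possible outcomes satisfy it.

When $g$ arrives, we let $\rank_i(g)$ be the smallest index $r\in[m]$ with $a_{ir}=v_i(g)$ that agent $i$ has not used for an earlier good. Thus, $\rank_i$ is a bijection from $G$ to $[m]$ that can be computed online. In all of our algorithms we assume $m>n$, as otherwise the goods can go to different agents.

\subsection{Fairness Notions}

Let $D_i^{(k)}(S)$ be the value to agent $i$ of what remains of $S$ when her $k$ best goods in $S$ are deleted, and let $D_i=D_i^{(1)}$. An allocation is \emph{$\alpha$-EF$k$} if $v_i(A_i)\ge\alpha D_i^{(k)}(A_j)$ whenever $i\ne j$. A \emph{positive approximation} is a factor $\alpha>0$ that depends only on $n$ and $k$.

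Replacing $v_i(g)$ by $\min\{v_i(g),a_{i2}\}$ leaves $D_i$ unchanged and does not increase $v_i(A_i)$. In Sections~\ref{sec:three} and~\ref{sec:four}, we make this replacement first, so that $a_{i1}=a_{i2}$ for every agent $i$.

\subsection{Priority Selection and the Auction}\label{sec:auction}

\emph{Priority selection} gives an arriving good $g$ to the smallest $i$ such that $\rank_i(g)\le i$ and agent $i$ has no selected good yet. If there is no such agent, $g$ is not selected.

\begin{lemma}\label{lem:priority}
Under priority selection, every agent $i$ receives exactly one selected good, and its rank for her is at most $i$.
\end{lemma}

\begin{proof}
If agent $i$ received none, her $i$ goods of rank at most $i$ would all be selected for agents $1,\dots,i-1$, who take at most one each.
\end{proof}

To obtain $1/C$-EF1, we allocate the unselected goods by an \emph{auction}. Some of the agents are \emph{bidders}. Bidder $i$ has a cap $c_i>0$, a floor $\sigma_i>0$, a target $\tau_i\ge\sigma_i$, a multiplier $\lambda_i>0$, and a counter $s_i$ with a given initial value. Her \emph{weight} for $g$ is $w_i(g)=\min\{v_i(g),c_i\}$, extended additively to sets. When an unselected good $g$ arrives, she \emph{passes} if
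\begin{equation}\label{eq:pass}
s_i\ge\tau_i+\frac{c_i-w_i(g)}{1+C},
\end{equation}
and otherwise she bids $\lambda_iw_i(g)/\max\{s_i,\sigma_i\}$. Agents who pass or are not bidders bid zero. The good goes to an agent with the highest bid, with ties broken in a fixed order. If the winner $j$ is a bidder, $s_j$ increases by $w_j(g)$.

Let $Q_j$ be the set of goods that $j$ wins, and let $y(g)$ be the winning bid for $g$. We call $y(Q_j)=\sum_{g\in Q_j}y(g)$ the \emph{payment} of $j$; it is used only in the analysis. Since counters never decrease, if bidder $i$ does not pass on $g$, then
\begin{equation}\label{eq:load}
w_i(g)\le y(g)\cdot\max\{s_i,\sigma_i\}/\lambda_i,
\end{equation}
where $s_i$ is the final counter. By \eqref{eq:pass}, a bidder whose final counter is below $\tau_i$ has never passed, and a win with a positive bid leaves her counter at most $\tau_i+c_i$. Hence, the following lemma bounds her payment.

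\begin{lemma}\label{lem:pay}
Let $c>0$ and $\tau\ge\sigma>0$. There is a number $E=E(\sigma,\tau,c)$ such that, for all intervals $[t_r,t_r+u_r]\subseteq[t_0,\tau+c]$ with disjoint interiors and lengths $u_r\le c$,
\[
\sum_{r\ge1}\frac{u_r}{\max\{t_r,\sigma\}}\le\frac{(\sigma+c-t_0)_+}{\sigma}+E .
\]
It satisfies $E\le\ln\frac{2\tau+c}{2\sigma+c}$, and $E\le\frac12$ whenever $\tau\le(8\sigma+2c)/5$.
\end{lemma}

We prove Lemma~\ref{lem:pay} in Appendix~\ref{app:pay}.

\section{Three Agents: $2/3$-EF1 Guarantee}\label{sec:three}

In this section, $n=3$ and $C=3/2$. For each agent $i$, let
\[
h_i=a_{i2},\qquad b_i=a_{i3},\qquad\delta_i=h_i-b_i,\qquad R_i=\sum_{r\ge3}a_{ir}.
\]
We call agent $i$ \emph{content} if $R_i\le\frac32h_i$. A content agent who receives a good of rank at most $2$ needs nothing more. Indeed, any other bundle $A_j$ then contains at most one of her two best goods, so $D_i(A_j)\le R_i\le\frac32v_i(A_i)$.

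If two agents are content, we label them $1$ and $2$, run priority selection, and give all unselected goods to agent~$3$. Agent~$3$ then faces two bundles of one good each, so the allocation is $2/3$-EF1. From now on, assume that at most one agent is content.

\subsection{The Algorithm}

The bidders are the agents who are not content. For a bidder $i$, we have $R_i>0$, and we let
\[
x_i=\max\{b_i,R_i/4\},\qquad\tau_i=\tfrac25(R_i+h_i)>h_i.
\]
We label the agents so that agent~$3$ is a bidder with the smallest ratio $\delta_i/x_i$, and write $\rho=\delta_3/x_3$. The algorithm runs priority selection and auctions the unselected goods with the targets $\tau_i$ and the following parameters.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Bidder & Cap $c_i$ & Initial counter & Floor $\sigma_i$ & Multiplier $\lambda_i$\\
\midrule
$i\in\{1,2\}$ & $b_i$ & $h_i$ & $x_i+\delta_i/4$ & $1+2\rho/3$\\
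$i=3$ & $h_i$ & $b_i$ & $x_i$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
In both rows, $\sigma_i\le\max\{h_i,(R_i+h_i)/4\}\le\tau_i$ and $8\sigma_i+2c_i=8x_i+2h_i\ge5\tau_i$.

Intuitively, the two rows exchange the roles of $h_i$ and $b_i$. Agent~$3$ starts with a lower value and must bid on larger goods, which raises her payment by an amount proportional to $\delta_3$. The same effect lowers the payments of agents~$1$ and~$2$, so they can afford to scale up their bids.

\begin{lemma}\label{lem:three}
For every bidder $i$ and every agent $j\ne i$, we have $y(Q_j)\le\frac32\lambda_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pay}, agent~$3$ pays at most $(x_3+h_3-b_3)/x_3+\frac12=\frac32(1+\frac23\rho)$. It remains to show that agents~$1$ and~$2$ pay at most $\frac32$ each.

A content agent pays nothing. Let $j\in\{1,2\}$ be a bidder, and let $r=\delta_j/x_j\ge\rho$. Since $\delta_j\le h_j<\frac23R_j\le\frac83x_j$, we have $r<\frac83$. As $\delta_j/\sigma_j=r/(1+r/4)$, Lemma~\ref{lem:pay} gives
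\[
y(Q_j)\le\Bigl(1+\frac{2r}3\Bigr)\left[\Bigl(1-\frac r{1+r/4}\Bigr)_++\frac12\right].
\]
If $r\le\frac43$, the second factor is at most $\frac32-\frac r{1+2r/3}$, so the product is at most $\frac32$. If $r>\frac43$, the product is $\frac12+\frac r3<\frac{25}{18}<\frac32$.
\end{proof}

\subsection{The Guarantee}

\begin{theorem}\label{thm:three}
For three agents with exact frequency predictions, $2/3$-EF1 can be guaranteed by a deterministic polynomial-time online algorithm.
\end{theorem}

\begin{proof}
A content agent is labeled $1$ or $2$, so she receives a good of rank at most $2$ by Lemma~\ref{lem:priority}. Fix a bidder $i$, omit the subscript $i$ from her parameters, and let $s$ be her final counter. Her selected good is worth at least her initial counter, so $v_i(A_i)\ge s$.

We have $w(G)=R+2c$, and her selected good has weight at least $b$. Thus $w(A_i)\ge s$ if $i=3$, and $w(A_i)\ge s-\delta$ otherwise. In both cases,
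\begin{equation}\label{eq:rest}
w(G\setminus A_i)\le R+h+c-s=\tfrac52\tau+c-s.
\end{equation}
Fix $j\ne i$. At most one good in $A_j$ is worth more than $c$ to agent $i$: there is none if $i=3$, and otherwise she holds one of her two best goods. Therefore,
\begin{equation}\label{eq:remove}
D_i(A_j)\le w(A_j)-w(g)\qquad\text{for every }g\in A_j.
\end{equation}

\paragraph{Case 1: agent $i$ passes on some $g\in Q_j$.}
By \eqref{eq:pass}, $\frac52s\ge\frac52\tau+c-w(g)$. Together with \eqref{eq:rest} and \eqref{eq:remove}, this gives $D_i(A_j)\le\frac32s\le\frac32v_i(A_i)$.

\paragraph{Case 2: agent $i$ passes on no good in $Q_j$.}
We apply \eqref{eq:remove} to the selected good of $j$, and then \eqref{eq:load} and Lemma~\ref{lem:three}:
\[
D_i(A_j)\le w(Q_j)\le\tfrac32\max\{s,\sigma\}.
\]
It suffices to show that $v_i(A_i)\ge\sigma$, and we may assume that $s<\sigma$. Then $s<\tau$, so agent $i$ has never passed, and each of the two other bundles has weight at most $c+\frac32\sigma$. Hence $w(A_i)\ge R-3\sigma$.

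Since $\sigma$ exceeds the initial counter, we have $x>b$, and so $x=R/4$. If $i=3$, then $R=4\sigma$ and $v_i(A_i)=w(A_i)\ge\sigma$. Otherwise, $R+\delta=4\sigma$ and $v_i(A_i)\ge w(A_i)+\delta\ge\sigma$.
\end{proof}

\section{Impossibility Result for EF$k$}\label{sec:lower}

We now show that for every $k$, a positive approximation of EF$k$ is possible for only finitely many $n$. For $k=1$, the exact threshold is known \citep[Theorem~4.1]{NT}.

\begin{theorem}\label{thm:lower}
Let $k\ge1$, $n\ge2^{48(k+1)^2}$, and $\alpha\in(0,1]$. No online algorithm with exact frequency predictions guarantees $\alpha$-EF$k$ for $n$ agents, even if all agents have the same predictions and all values are positive.
\end{theorem}

We use the parameters
\[
t=2k+2,\quad d=9t,\quad L=\lfloor n/8\rfloor,\quad M=dL,\quad\mu=\lfloor n/2^{d+2}\rfloor,\quad J=2^{dt+2}.
\]
Note that $t\ge4$, $n\ge2^{12t^2}$, and $M\ge tn$. We identify the first $M$ goods with $[M]$ and divide them into $d$ \emph{phases} of $L$ consecutive goods. Each of these goods is \emph{offered} to some of the agents, according to the following lemma.

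\begin{lemma}\label{lem:sets}
The offers can be fixed in advance so that the following hold.
\begin{enumerate}
\item[\textup{(i)}] Every agent is offered at most $\mu$ goods in each phase.
\item[\textup{(ii)}] For any $J$ pairwise disjoint $t$-element subsets of $[M]$ and any set $U$ of at least $n/2$ agents, some agent in $U$ is offered all goods in one of these subsets.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:sets} in Appendix~\ref{app:sets} by making the offers at random. At a high level, the adversary raises the value of an agent's offers after a phase in which she receives a good, and lowers it after any other phase. As a result, what she misses in the latter phases is worth far more than what she receives. Since the offers are sparse, she has fewer than $n/4$ large values in total, so the unused ones can be released at the end while helping only a few agents.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
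Let $B=(2^d-1)\mu<n/4$, $m=M+B$, and $K>m/\alpha$. The prediction for each agent consists of $M$ copies of $1$ and $\mu$ copies of each of $K,K^2,\dots,K^{2^d-1}$.

\paragraph{The adversary.}
We say that agent $i$ is \emph{served} in a phase if she receives at least one good in it. Her \emph{level} in phase $p\in[d]$ is
\[
\ell_i(p)=2^{d-p}+\sum_{q<p:\ i\text{ is served in phase }q}2^{d-q}.
\]
A good in phase $p$ is worth $K^{\ell_i(p)}$ to agent $i$ if it is offered to her, and $1$ otherwise. Her $d$ levels are distinct elements of $[2^d-1]$, so by Lemma~\ref{lem:sets}(i), these values respect the predictions. The last $B$ goods carry each agent's unused values in any order.

If agent $i$ is served in phase $q$ but not in phase $p$, then
\begin{equation}\label{eq:levels}
\ell_i(p)>\ell_i(q).
\end{equation}
Indeed, if $q<p$, then the sum defining $\ell_i(p)$ contains every term of $\ell_i(q)$. If $q>p$, then $\ell_i(p)-\ell_i(q)\ge2^{d-p}-\sum_{r=p+1}^q2^{d-r}>0$.

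\paragraph{Many subsets with the same phases.}
For each agent $j$, split $A_j\cap[M]$ into $t$-element subsets, leaving out at most $t-1$ goods. This yields at least $(M-(t-1)n)/t\ge n/t$ disjoint subsets, each lying within one bundle. The \emph{pattern} of a subset is the sorted list of the phases of its $t$ goods. There are at most $\binom{d+t-1}t\le2^{10t}$ patterns. Since $t\ge4$, we have $n/(t2^{10t})\ge J$, so some $J$ of the subsets share a pattern $(p_1,\dots,p_t)$.

\paragraph{An envious agent.}
At most $n/8$ agents are served in any one phase. Hence, fewer than $n/4$ agents are served in phase $p_r$ for more than $t/2$ indices $r\in[t]$. Also, fewer than $n/4$ agents receive one of the last $B$ goods. Let $U$ consist of the agents in neither group, so that $|U|\ge n/2$.

By Lemma~\ref{lem:sets}(ii), some agent $i\in U$ is offered all goods in one of the $J$ subsets. Let $A_j$ be the bundle containing this subset. At least $t/2=k+1$ of its goods arrive in phases in which $i$ is not served; in particular, $j\ne i$. Each good in $A_i$ is worth either $1$ or $K^{\ell_i(q)}$ to her, for a phase $q$ in which she is served. By \eqref{eq:levels}, each of the $k+1$ goods is worth at least $K$ times as much to her as any good in $A_i$. Thus $D_i^{(k)}(A_j)>0$ and
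\[
v_i(A_i)\le\frac mK\,D_i^{(k)}(A_j)<\alpha D_i^{(k)}(A_j).
\]
The argument applies to every sequence of decisions, and hence also to randomized algorithms.
\end{proof}

\section{Four Agents: $2/5$-EF1 Guarantee}\label{sec:four}

In this section, $n=4$ and $C=5/2$. In place of priority selection, we use the following result, stated for values with $a_{i1}=a_{i2}$.

\begin{lemma}[{\citealp[Lemma~5.1]{NT}}]\label{lem:select}
For four agents, there is a deterministic online rule that selects some goods and allocates them on arrival, with the following properties. Each agent $i$ gets one or two selected goods, and at least one of them has rank at most $4$ for her. If $\beta_i$ is her value for her best selected good, then no matter how the unselected goods are allocated, each bundle $A_j$ with $j\ne i$ contains at most one good that she values above $\beta_i$.
\end{lemma}

This rule runs in polynomial time. As in \citet{NT}, it allows us to pass to the weights $w_i(g)=\min\{v_i(g),a_{i4}\}$. Let $D_i^w$ be defined like $D_i$, with $w_i$ in place of $v_i$. For $j\ne i$,
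\[
v_i(A_i)\ge w_i(A_i)+\beta_i-a_{i4}\qquad\text{and}\qquad D_i(A_j)\le D_i^w(A_j)+\beta_i-a_{i4}.
\]
The first inequality is immediate. For the second, delete her best good from $A_j$, so that all remaining goods are worth at most $\beta_i$ to her. If $\beta_i>a_{i4}$, then she holds one of the at most three goods worth more than $a_{i4}$, so at most one such good remains in $A_j$. Consequently, it suffices to guarantee
\begin{equation}\label{eq:goal}
D_i^w(A_j)\le\tfrac52w_i(A_i)\qquad\text{for all }j\ne i.
\end{equation}

\paragraph{Auctioning the unselected goods.}
Inequality \eqref{eq:goal} is trivial if $a_{i4}=0$. The other agents are the bidders, and we scale their values so that $a_{i4}=1$. Bidder $i$ has $c_i=\lambda_i=1$, initial counter $\frac9{20}$, and
\[
\sigma_i=\frac9{20}+x_i,\qquad\tau_i=\frac{49}{20}+\frac{17}7x_i,\qquad\text{where }x_i=\Bigl(\frac{2w_i(G)-23}{17}\Bigr)_+.
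\]
The total $w_i(G)$ is known from the predictions. With these parameters, a payment can exceed $5/2$, but only by a fraction of the largest winning bid.

\begin{lemma}\label{lem:four}
If $Q_j\ne\varnothing$, then $y(Q_j)\le\frac52+\frac38\max_{g\in Q_j}y(g)$.
\end{lemma}

We prove Lemma~\ref{lem:four} in Appendix~\ref{app:four}. The excess is harmless, because the good with the largest bid has weight at most $1$ for every other agent.

\begin{theorem}\label{thm:four}
For four agents with exact frequency predictions, $2/5$-EF1 can be guaranteed by a deterministic polynomial-time online algorithm.
\end{theorem}

\begin{proof}
Fix a bidder $i$ and an agent $j\ne i$, and omit the subscript $i$ from her parameters. Let $\ell=w(Q_i)$. Her final counter is $\frac9{20}+\ell$, and $w(A_i)\ge1+\ell$ by Lemma~\ref{lem:select}. We verify \eqref{eq:goal}.

\paragraph{Case 1: agent $i$ passes on some $g\in Q_j$.}
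By \eqref{eq:pass}, $\ell\ge2+\frac{17}7x+\frac27(1-w(g))$, so
\[
\tfrac72(1+\ell)\ge\tfrac{23}2+\tfrac{17}2x-w(g)\ge w(G)-w(g).
\]
Hence $D_i^w(A_j)\le w(G)-(1+\ell)-w(g)\le\frac52(1+\ell)\le\frac52w(A_i)$.

\paragraph{Case 2: agent $i$ passes on no good in $Q_j$.}
Let $S=\frac9{20}+\max\{\ell,x\}$. We claim that
\begin{equation}\label{eq:fourload}
w(Q_j)\le\tfrac52S+\tfrac38=\tfrac32+\tfrac52\max\{\ell,x\}.
\end{equation}
This is clear if $Q_j$ is empty. Otherwise, let $g^*\in Q_j$ have the largest winning bid. By \eqref{eq:load}, $w(g)\le Sy(g)$ for every $g\in Q_j$. Since also $w(g^*)\le1$, we have $w(g^*)\le\frac58Sy(g^*)+\frac38$. Summing gives $w(Q_j)\le S\bigl(y(Q_j)-\frac38y(g^*)\bigr)+\frac38$, and Lemma~\ref{lem:four} yields \eqref{eq:fourload}.

Agent $j$ has one or two selected goods, so
\[
D_i^w(A_j)\le1+w(Q_j)\le\tfrac52(1+\max\{\ell,x\}).
\]
If $\ell\ge x$, we are done. Otherwise, $x>0$ and agent $i$ has never passed, so \eqref{eq:fourload} holds for all three other agents. Each of their bundles therefore has weight at most $\frac72+\frac52x$, and
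\[
w(A_i)\ge\Bigl(\frac{23}2+\frac{17}2x\Bigr)-3\Bigl(\frac72+\frac52x\Bigr)=1+x.\qedhere
\]
\end{proof}

\section{EF$k$ Guarantees for Any Number of Agents}\label{sec:efk}

We now complement Theorem~\ref{thm:lower} with algorithms. The first aims at few deletions, and the second at a factor close to one.

\subsection{A Positive Approximation}

\begin{theorem}\label{thm:efk}
If $n(n-1)\le k!$, then $1/n^2$-EF$k$ can be guaranteed with exact frequency predictions by a deterministic polynomial-time online algorithm.
\end{theorem}

\begin{proof}
Call a good \emph{large} for agent $i$ if its rank for her is at most $n-1$. The algorithm has three stages, and each arriving good is allocated by the first stage that applies to it. Stage~1 is priority selection, which gives every agent $i$ a good worth at least $a_{in}$.

\paragraph{Stage 2: spreading the large goods.}
This stage applies to every good that is large for some agent. For $i\ne j$, let $X_{ij}$ be the number of goods large for $i$ that this stage has given to $j$. Let $Y_i$ be the number of goods large for $i$ that have yet to arrive. Define
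\[
\Psi=\sum_{i\ne j}\mathbb E\binom{X_{ij}+Z_i}k,\qquad\text{where }Z_i\sim\mathrm{Bin}(Y_i,1/n).
\]
The good goes to an agent for whom the updated value of $\Psi$ is smallest. A uniformly random recipient would preserve $\Psi$ in expectation, so $\Psi$ does not increase. Goods allocated in Stage~1 can only decrease $\Psi$, and the remaining goods do not affect it. Initially,
\[
\Psi=n(n-1)\binom{n-1}kn^{-k}<\frac{n(n-1)}{k!}\le1.
\]
At the end, $\Psi=\sum_{i\ne j}\binom{X_{ij}}k<1$, so every $X_{ij}$ is at most $k-1$. Counting Stage~1 as well, $A_j$ contains at most $k$ goods that are large for $i$. Hence $D_i^{(k)}(A_j)\le\sum_{r\ge n}a_{ir}$.

\paragraph{Stage 3: the remaining goods.}
Let the turns $1,2,\dots$ belong to the agents in cyclic order. The good is assigned to the earliest unused turn $p$ whose owner ranks it at most $n^2+p$, and goes to that owner. If there is no such turn, it goes to agent~$1$.

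Stages~1 and~2 allocate at most $n+n(n-1)=n^2$ goods, and the turns before $p$ take at most $p-1$. Thus, as in Lemma~\ref{lem:priority}, every turn $p$ with $n^2+p\le m$ is used. In this stage, agent $i$ therefore receives a value of
\[
V_i\ge\sum_{q\ge1}a_{i,n^2+qn}\ge\frac1n\sum_{r\ge n^2+n}a_{ir}.
\]
It follows that $D_i^{(k)}(A_j)\le n^2a_{in}+nV_i\le n^2v_i(A_i)$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:efk} together give the following bounds.

\begin{corollary}
As $n\to\infty$, we have $\sqrt{(\log_2n)/48}-1<k^*(n)\le(2+o(1))\ln n/\ln\ln n$.
\end{corollary}

\subsection{A Factor Close to One}

\begin{theorem}\label{thm:eps}
Let $\varepsilon\in(0,1)$ and $k\ge(6/\varepsilon)\ln(12n^3/\varepsilon^2)$. Then $(1-\varepsilon)$-EF$k$ can be guaranteed with exact frequency predictions by a deterministic online algorithm.
\end{theorem}

\begin{proof}
Let $\theta=\varepsilon/6$ and $\gamma=(e^\theta+e^{-(1+\varepsilon)\theta}+n-2)/n$. Since $e^\theta\le1+\theta+\theta^2$ and $e^{-(1+\varepsilon)\theta}\le1-(1+\varepsilon)\theta+2\theta^2$, we have $0<\gamma\le1-\varepsilon^2/(12n)$.

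Among the goods of rank at most $r$ for agent $i$, let $N_{ijr}$ be the number currently in $A_j$, and let $Y_{ir}$ be the number yet to arrive. Each good goes to an agent who minimizes the updated value of
\[
\Psi=\sum_{i\ne j}\sum_{r=1}^m\exp\bigl(\theta(N_{ijr}-(1+\varepsilon)N_{iir})\bigr)\,\gamma^{Y_{ir}}.
\]
By the choice of $\gamma$, a uniformly random recipient preserves every term in expectation. Hence, $\Psi$ never exceeds its initial value, which is at most $n^2\sum_{r\ge1}\gamma^r\le12n^3/\varepsilon^2$.

At the end, all $Y_{ir}$ are zero, so $(N_{ijr}-k)_+\le(1+\varepsilon)N_{iir}$ for all $i\ne j$ and all $r$. Multiplying by $a_{ir}-a_{i,r+1}\ge0$ and summing over $r$ gives $D_i^{(k)}(A_j)\le(1+\varepsilon)v_i(A_i)$, which implies the claim.
\end{proof}

\section{Conclusion}

We have shown that frequency predictions allow $2/3$-EF1 for three agents and $2/5$-EF1 for four. We have also shown that the number of deletions needed for a positive approximation is unbounded, and grows as $(\log n)^{\Theta(1)}$.

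Our bounds are not known to be tight. For three and four agents, no upper bound below $1$ on the EF1 factor is known, and finding the optimal factors is the main remaining problem. For EF$k$, it would be interesting to close the gap between $\sqrt{\log n}$ and $\log n/\log\log n$, and to find the largest number of agents for which EF2 can be approximated.

\appendix

\section{Proof of Lemma~\ref{lem:pay}}\label{app:pay}

\begin{proof}
Let $\varphi(t)=1/\sigma$ for $t<\sigma+c$, and let $\varphi(t)=1/(\sigma+qc)$ for $\sigma+qc\le t<\sigma+(q+1)c$, where $q\ge1$ is an integer. Define $E=\int_{\sigma+c}^{\tau+c}\varphi$.

If $t\le\sigma$, then $\int_t^{t+c}\varphi=c/\sigma$. If $t=\sigma+(q+\theta)c$ with an integer $q\ge0$ and $\theta\in[0,1)$, then by convexity,
\[
\int_t^{t+c}\varphi=\frac{(1-\theta)c}{\sigma+qc}+\frac{\theta c}{\sigma+(q+1)c}\ge\frac ct.
\]
As $\varphi$ is nonincreasing, it follows that $\int_t^{t+u}\varphi\ge u/\max\{t,\sigma\}$ for all $u\in[0,c]$. The sum in the lemma is thus at most $\int_{t_0}^{\tau+c}\varphi\le(\sigma+c-t_0)_+/\sigma+E$.

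Next, $E$ is a sum of terms $u/(\sigma+qc)$ for $q=1,2,\dots$, where $u=c$ except possibly in the last term. By convexity, each term is at most the integral of $1/t$ over the interval of length $u$ starting at $\sigma+(q-\frac12)c$. These intervals partition $[\sigma+\frac c2,\tau+\frac c2]$, which proves the logarithmic bound.

Finally, suppose that $\tau\le(8\sigma+2c)/5$. With $z=\sigma/c$, this says that $(\tau-\sigma)/c\le(3z+2)/5$.
\begin{itemize}
\item If $z\le1$, then $E\le\frac{3z+2}{5(z+1)}\le\frac12$.
\item If $1\le z\le2$, then $E\le\frac1{z+1}+\frac{3(z-1)}{5(z+2)}\le\frac1{z+1}+\frac{z-1}{2(z+1)}=\frac12$.
\item If $z\ge2$, then $E\le\ln\bigl(\frac85+\frac1{5(2z+1)}\bigr)\le\ln1.64<\frac12$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Lemma~\ref{lem:sets}}\label{app:sets}

\begin{proof}
Offer each good to each agent independently with probability $2^{-d}$. Recall that $t\ge4$ and $n\ge2^{12t^2}\ge2^{192}$.

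The expected number of offers to one agent in one phase is at most $\nu=n/2^{d+3}$. We have $\nu\ge\sqrt n$, since $d+3\le6t^2$. By the Chernoff bound, the number of offers exceeds $2\nu$ with probability at most $e^{-\nu/3}$. As $\mu=\lfloor2\nu\rfloor$, property~(i) fails with probability at most $nd\,e^{-\sqrt n/3}<1/2$.

Now fix $J$ disjoint subsets and a set $U$ as in~(ii). The events that a given agent is offered all of a given subset are independent, and each has probability $2^{-dt}$. None of them occurs with probability at most $\exp(-2^{-dt}J|U|)\le e^{-2n}$. Since $M\le n^2$, there are at most $2^nM^{tJ}\le2^ne^{2tJ\ln n}$ choices of the subsets and $U$. Moreover, $2tJ\le2^{10t^2}\le n^{5/6}$ and $\ln n\le n^{1/6}$. Hence, property~(ii) fails with probability at most $(2/e)^n<1/2$, and some choice of offers has both properties.
\end{proof}

\section{Proof of Lemma~\ref{lem:four}}\label{app:four}

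\begin{proof}
We may assume that $j$ is a bidder with at least one positive winning bid, and we ignore her wins with bid zero. Omit the subscript $j$ and let $s_0=9/20$, so that $\sigma=s_0+x$ and $\tau=(34\sigma+19)/14$. A win moves her counter over an interval $[t,t+u]\subseteq[s_0,\tau+1]$ with $u\le1$ and $t<\tau+\frac27(1-u)$. Its bid is $u/\max\{t,\sigma\}$.

For $b\in(0,1]$, let $\kappa(b)=b/\ln(1+b)=\int_0^1(1+b)^\xi\,d\xi$. This function is increasing and concave, and lies between $1$ and $\kappa(1)=1/\ln2<1.4427$. Suppose that some wins all have bids at most $b$ and all end at or before $p\ge\sigma$. We claim that their bids sum to at most
\begin{equation}\label{eq:small}
\frac x\sigma+\kappa(b)\ln\frac p\sigma.
\end{equation}
To see this, cut their intervals at $\sigma$. The parts below $\sigma$ contribute at most $x/\sigma$ in total. A part $[t',t'']$ above $\sigma$ contributes $y'=(t''-t')/t'\le b$, and $y'\le\kappa(b)\ln(1+y')=\kappa(b)\ln(t''/t')$.

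\paragraph{Case 1: the largest bid $b$ is at most $1$.}
Write $\kappa=\kappa(b)$. Let $[t,t+u]$ be the last win, and let $p=\max\{t,\sigma\}$. By \eqref{eq:small}, the payment is at most $x/\sigma+\kappa\ln(p/\sigma)+u/p$. Since $u/p\le1\le\kappa$, this expression does not decrease when $p$ is raised to $\tau+\frac27(1-u)$. For this value of $p$, we have $\kappa\ln(p/\tau)+u/p\le(\frac27\kappa(1-u)+u)/\tau\le1/\tau$. Thus, with $z=s_0/\sigma\in(0,1]$, the payment is at most
\[
\frac x\sigma+\kappa\ln\frac\tau\sigma+\frac1\tau=1-z+\kappa\ln\frac{153+190z}{63}+\frac{140z}{153+190z}=:f(z).
\]
The function $f$ is concave, and $f'(1)=-1+\frac{190}{343}\kappa+\frac{3060}{16807}<0$. Therefore,
\[
f(z)\le f(1)-f'(1)=\kappa\Bigl(\ln\frac{49}9-\frac{190}{343}\Bigr)+\frac{69}{49}-\frac{3060}{16807}\le1.1407\,\kappa+1.2261.
\]
The derivative of $\kappa(\cdot)$ at $1$ is $\frac1{\ln2}-\frac1{2\ln^22}>0.4$, so concavity gives $\kappa\le1.4427-0.4(1-b)$. Hence, the payment is at most $2.872-0.45(1-b)\le\frac52+\frac38b$.

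\paragraph{Case 2: some bid exceeds $1$.}
Write $\kappa=1/\ln2$. Let $[t,t+u]$ be the first such win, let $p=\max\{t,\sigma\}$, and let $b=u/p$ be its bid. Then $s_0\le\sigma\le p<u\le1$ and $1<b\le1/p$. It suffices to show that the payment minus $\frac38b$ is at most $\frac52$.

All later wins start at or after $q=t+u$, where $\sigma<q\le2<\tau$. By Lemma~\ref{lem:pay} with floor $q$, their bids sum to at most
\[
T(q)=\frac1q+\ln\frac{2\tau+1}{2q+1}.
\]
If $t\ge\sigma$, the earlier wins are bounded by \eqref{eq:small} with $\kappa(1)$. If $t<\sigma$, they contribute at most $(t-s_0)/\sigma$, and the quantity $(t-s_0)/\sigma+T(t+u)$ does not decrease when $t$ is raised to $\sigma$. Indeed, for $q\ge s_0+\sigma$,
\[
-T'(q)=\frac1{q^2}+\frac1{q+1/2}\le\frac1{(\sigma+0.45)^2}+\frac1{\sigma+0.95}\le\frac1\sigma,
\]
where the last inequality is equivalent to $0.05\sigma^2+0.095\sigma\le0.192375$ and holds for $\sigma\le1$. In both situations, the payment minus $\frac38b$ is at most
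\[
F=1-\frac{s_0}\sigma+\kappa\ln\frac p\sigma+\frac58b+T\bigl(p(1+b)\bigr).
\]

We first eliminate $\sigma$. For fixed $p$ and $b$, using $2\tau+1=(34\sigma+26)/7$,
\[
\sigma\frac{\partial F}{\partial\sigma}=\frac{s_0}\sigma+\frac{17\sigma}{17\sigma+13}-\kappa.
\]
The right-hand side is decreasing on $[s_0,1]$, because $221\sigma^2/(17\sigma+13)^2\le221/900<s_0$ there. At $\sigma=s_0$, it is less than $1.38-\kappa<0$. We may therefore take $\sigma=s_0$, and it remains to bound
\[
F(p,b)=\kappa\ln\frac p{s_0}+\frac58b+T\bigl(p(1+b)\bigr),\qquad T(q)=\frac1q+\ln\frac{5.9}{2q+1},
\]
on the region $s_0\le p\le1/b\le1$.

The second derivative of $T$ with respect to $\ln q$ is $1/q-2q/(2q+1)^2$, which is positive for $q\le2$. Thus, for fixed $b$, the function $F$ is convex in $\ln p$, and its maximum lies on the edge $p=s_0$ or on the edge $p=1/b$. On the first edge, $F$ is convex in $b$, since $T$ is convex. On the second edge,
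\[
p\,\frac{d}{dp}F(p,1/p)=\kappa-\frac5{8p}-\frac p{(1+p)^2}-\frac{2p}{2p+3}.
\]
For $p\in[s_0,1]$, the derivative of the right-hand side is
\[
\frac5{8p^2}-\frac{1-p}{(1+p)^3}-\frac6{(2p+3)^2}\ge0.625-0.181-0.395>0,
\]
so $F$ is convex in $\ln p$ along this edge. Hence, the maximum is attained at one of the three corners:
\begin{align*}
F\bigl(\tfrac9{20},1\bigr)&=\tfrac58+\tfrac{10}9+\ln\tfrac{59}{28}<2.482,\\
F\bigl(\tfrac9{20},\tfrac{20}9\bigr)&=\tfrac{25}{18}+\tfrac{20}{29}+\ln\tfrac{59}{39}<2.493,\\
F(1,1)&=\log_2\tfrac{20}9+\tfrac98+\ln\tfrac{59}{50}<2.443.
\end{align*}
All three values are less than $\frac52$, which completes the proof.
\end{proof}

\end{document}
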